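\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}

\title{A short proof of a Freiheitssatz for\\ Partially Commutative Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Duncan and Juh\'asz is a Freiheitssatz for the quotient of a partially commutative group by a power $s^n$, $n\ge 3$, under four conditions on $s$ and a generator $t$. It also gives the order of $s$ and, for $n\ge 4$, solves the word problem. We give a short proof which needs only three of the conditions: $s$ need not be a $t$-root. For most relators the Freiheitssatz comes from an Euler characteristic count. For the rest it comes from an explicit wreath product. An example shows that the bound $n\ge 3$ is best possible.
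\end{abstract}

\section{Introduction}\label{sec:intro}

A finite simple graph with vertex set $A$ defines a \emph{partially commutative group}, or right-angled Artin group, $\GG$. It is generated by $A$, subject to the relations that adjacent vertices commute. A graph without edges gives a free group, so one may ask how much of one-relator theory holds for quotients of $\GG$. That theory begins with Magnus's Freiheitssatz: if a generator occurs in a cyclically reduced relator, then the subgroup generated by the other generators embeds in the quotient. Antol\'in and Kar \cite{AK} proved a version of this, and solved the word problem, for graphs with no induced square and no induced path on four vertices. Duncan and Juh\'asz \cite{DJ} work instead with conditions on the relator and on one vertex. Their main theorem is the subject of this paper.

We recall their terminology. The \emph{link} $\lk(t)$ of a vertex $t$ is its set of neighbours, and its \emph{star} is $\st(t)=\lk(t)\cup\{t\}$. A \emph{clique} is a set of pairwise adjacent vertices. A word is \emph{minimal} if no shorter word represents the same element, and $\supp(s)$ is the set of generators occurring in a minimal word for $s$. An element is \emph{cyclically minimal} if it has no shorter conjugate. Fix $t\in A$ and put
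\[H=\la A\setminus\{t\}\ra,\qquad U=\la\lk(t)\ra .\]
Call $h\in H$ \emph{thick} if $h\notin U$ and $h^{-1}Uh\cap U=1$. Every $s\in\GG$ has a \emph{reduced factorisation} $g_0t^{\e_1}g_1\cdots t^{\e_k}g_k$, in which $g_i\in H$, $\e_i=\pm1$, and no $g_i\in U$ stands between opposite exponents. By Britton's Lemma the double cosets $Ug_iU$ depend only on $s$. The element $s$ is \emph{$t$-thick} if each $g_i$ is thick or belongs to $U$.

\begin{theorem}\label{thm:main}
Let $s\in\GG$ be cyclically minimal and let $t\in\supp(s)$. Suppose that
\begin{enumerate}[1.]
\item $\lk(t)$ is a clique (or empty),
\item $s$ is $t$-thick, and
\item $s\notin\la\st(t)\ra$.
\end{enumerate}
Let $n\ge3$ and let $N$ be the normal closure of $s^n$ in $\GG$. Then
\begin{enumerate}[(a)]
\item $\la A\setminus\{t\}\ra$ embeds in $\GG/N$, and
\item $sN$ has order $n$ in $\GG/N$.
\end{enumerate}
If $n\ge4$ then the word problem of $\GG/N$ is solvable.
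\end{theorem}

This is \cite[Theorem 1.2]{DJ} without its fourth hypothesis. That hypothesis asks $s$ to be a \emph{$t$-root}: the word obtained by replacing each $g_i$ by its double coset must not be a proper power. (All references to \cite{DJ} are to the arXiv version.)

We keep one idea from \cite{DJ}, which is to obtain nonpositive curvature from a factorisation into two uniquely positioned subwords \cite{W,DH}. The simplification comes from regarding $\GG$ as an amalgamated product and working with maps of surfaces. We then need no theory of divisors, conjugacy or minimal double coset representatives in $\GG$, and no shuffling of labels in diagrams. We quote neither small cancellation theory nor the theory of one-relator products. Apart from basic facts about amalgams and surfaces, two results are quoted; both are stated in Section~\ref{sec:prelim}. One of them is used only for the word problem, in the same way as in \cite{DJ}.

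One family of relators, which we call \emph{uniform}, needs its own argument. The first example below shows why, and the second shows that the bound on $n$ is sharp.

\begin{example}\label{ex:two}\leavevmode
\begin{enumerate}[1.]
\item Take the path with consecutive vertices $t,a,b,c$, and let $s=ct$. The relator $s^n$ and its conjugate
\[(cac^{-1})s^n(cac^{-1})^{-1}=ct\cdot a(ct)^{n-1}ca^{-1}c^{-1}\]
are distinct, are cyclically reduced over the HNN-extension with stable letter $t$, and both begin with $ct$. So $s^n$ is a product of $n$ pieces in the sense of \cite[Definition 3.4]{DJ}. Thus the condition $C(2n)$ asserted in \cite[Proposition 3.13]{DJ} fails for this relator.
\item Take a triangle $a,b,t$, together with a vertex $a'$ joined only to $a$ and a vertex $b'$ joined only to $b$. Then $s=a'b't$ satisfies the hypotheses of Theorem~\ref{thm:main}, and is a $t$-root. The element $sbs^{-1}=a'ba'^{-1}$ commutes with $a$. If we impose $s^2=1$, then conjugation by $s$ shows that $sas^{-1}=a'b'ab'^{-1}a'^{-1}$ commutes with $b$. These elements of $H$ do not commute in $\GG$, so (a) fails for $n=2$.
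\end{enumerate}
\end{example}

Several of our tools are borrowed. Lemma~\ref{lem:cut} is the theorem of Duncan and Howie \cite{DH}, conjectured by Weinbaum \cite{W}. We prove it by choosing a highest and a lowest position in an invariant order. This device underlies the stackings of Louder and Wilton \cite{LW}; see also \cite{ADS}. As we recall, Abdenbi and Wise have a related argument using maximal ascents, and we claim no novelty for the lemma or its proof. Lemma~\ref{lem:area} is a form of Lyndon's curvature and area theorems \cite[Chapter V]{LS}. Pictures obtained by transversality are standard; see \cite{GMW} for a recent use over free products of left-orderable groups. Solving equations in a wreath product with a finite cyclic group is an idea of Levin \cite{L}.

Section~\ref{sec:prelim} contains three general lemmas. In Section~\ref{sec:amalgam} we study the relator, pictures over it, and the uniform case. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

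\section{Preliminaries}\label{sec:prelim}

For $B\subseteq A$, deleting the letters outside $B$ defines a retraction of $\GG$ onto $\la B\ra$. Hence $\la B\ra$ is the partially commutative group on the subgraph spanned by $B$, and a minimal word represents an element of $\la B\ra$ only if all its letters lie in $B^{\pm1}$. Comparing presentations gives, for each $a\in A$,
\begin{equation}\label{eq:split}
\GG=\la A\setminus\{a\}\ra *_{\la\lk(a)\ra}\la\st(a)\ra .
\end{equation}
The two results we quote are as follows.
\begin{itemize}
\item (Duchamp and Krob \cite{DK}.) The terms $\gamma_i$ of the lower central series of $\GG$ have trivial intersection, and each $\gamma_i/\gamma_{i+1}$ is torsion-free. Ordering these quotients gives the classical fact that a finitely generated free group has a total order invariant under left and right multiplication.
\item (Diekert and Muscholl \cite{DM}.) It is decidable whether an equation with coefficients in $\GG$ has a solution in $\GG$.
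\end{itemize}

\begin{lemma}\label{lem:phi}
Let $C=\la B\ra$, where $B\subseteq A$, and let $d\in\GG\setminus C$. There is a homomorphism $\phi:\la C,d\ra\to\ZZ$ with $\phi(C)=0$ and $\phi(d)=1$.
\end{lemma}
\begin{proof}
Let $\pi$ be the retraction onto $C$. Put $g=d\pi(d)^{-1}\ne1$ and choose $i$ with $g\in\gamma_i\setminus\gamma_{i+1}$. In $\GG/\gamma_{i+1}$ the element $g$ is central of infinite order, and $\pi$ induces an endomorphism which fixes $C$ and kills $g$. So the image of $\la C,d\ra=\la C,g\ra$ is the direct product of the images of $C$ and $\la g\ra$. Project to the second factor.
\end{proof}

The \emph{inverse} of a sequence $(w_i)_{i\in\ZZ}$ of group elements is $(w_{-i}^{-1})_{i\in\ZZ}$. A \emph{$\lambda$-cutting} divides a sequence into \emph{segments} by cutting after every term whose index lies in one of two distinct residue classes modulo $\lambda$.

\begin{lemma}\label{lem:cut}
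Let $(w_i)$ be a freely reduced sequence of free generators and their inverses, with least period $\lambda\ge2$. It has a $\lambda$-cutting such that no segment occurs in the inverse sequence, and each segment occurs in $(w_i)$ only at its translates by multiples of $\lambda$.
\end{lemma}
\begin{proof}
The reduced words $c_i=w_{i+1}\cdots w_{i+\lambda}$ are distinct for distinct $i$ modulo $\lambda$. Fix a two-sided invariant order. Let $c_k$ be the least and $c_l$ the greatest of these words, with $k<l<k+\lambda$, and cut at the classes of $k$ and $l$. The segment $W=w_{k+1}\cdots w_l$ satisfies $W^{-1}c_kW=c_l$.

Suppose that $W$ occurs as $w_{i+1}w_{i+2}\cdots$ or as $w_i^{-1}w_{i-1}^{-1}\cdots$. In either case $W^{-1}c_iW$ is one of the $c_j$, so it is at most $W^{-1}c_kW$. Hence $c_i\le c_k$, and $i\equiv k$ modulo $\lambda$. The second case is now impossible, as it gives $w_{k+1}=w_k^{-1}$. For the other segment, reverse the order.
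\end{proof}

Plane graphs may have loops and multiple edges. A \emph{leg} is an additional half-edge which is attached to a vertex and lies in the unbounded face.

\begin{lemma}\label{lem:area}
Let $p,q$ be positive integers with $1/p+1/q=1/2$, and let $\Delta$ be a non-empty finite plane graph with $L$ legs. Suppose that every vertex has degree at least $p$, counting legs, and that every bounded face which is a disc has at least $q$ sides. Then $L\ge p$, and $\Delta$ has at most $q(L/p)^2$ vertices.
\end{lemma}
\begin{proof}
Put $\beta=L/p$. Suppose first that $\Delta$ is connected, with $V$ vertices, $E$ edges and $F$ bounded faces, and that its unbounded face has $M$ sides. Then $pV\le2E+L$ and $qF+M\le2E$, so
\[1=V-E+F\le\beta-M/q .\]
In particular $L\ge p$.

For the bound on $V$ we use induction on $\lfloor\beta\rfloor$. From the dual graph remove the vertex corresponding to the unbounded face, keeping the ends of its edges as legs. There are at most $M$ legs, and the bounded faces correspond to those vertices of $\Delta$ which are not on the unbounded face. So this graph, if non-empty, satisfies the hypotheses with $p$ and $q$ exchanged. Thus $F\le p(M/q)^2\le p(\beta-1)^2$. Since $(p-2)V\le2F+L$ and $p-2=2p/q$, we obtain
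\[V\le q(\beta-1)^2+q\beta/2\le q\beta^2 .\]

In general, no component of $\Delta$ lies in a bounded face of another, because an innermost such component would be a connected example without legs. So the connected case applies to each component, and we add the resulting bounds.
\end{proof}

\section{Partially commutative groups as amalgamated products}\label{sec:amalgam}

From now on $s$ and $t$ satisfy the hypotheses of Theorem~\ref{thm:main}. The group $Z=\la\st(t)\ra=U\times\la t\ra$ is Abelian, and $\GG=H*_UZ$ by \eqref{eq:split}.

\subsection{The form of the relator}

Thickness is a property of double cosets $UdU$, and is preserved by inversion. If $d$ is thick then $d^{-1}\notin UdU$, by Lemma~\ref{lem:phi}. We may therefore fix a set $D=D^{-1}$ of representatives of the thick double cosets, no element of which is its own inverse.

\begin{lemma}\label{lem:form}
After conjugation, $s=d_1z_1\cdots d_mz_m$, where $m\ge1$, $d_i\in D$ and $z_i=t^{e_i}u_i$, with $e_i\ne0$ and $u_i\in U$.
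\end{lemma}
\begin{proof}
We first show that $h\in H\setminus U$ is thick if and only if it lies in no $\la\st(a)\ra$ with $a\in\lk(t)$. An element of $\la\st(a)\ra$ commutes with $a$, so is not thick. Conversely, suppose that $1\ne u\in U$ and $h^{-1}uh\in U$. Retracting onto the Abelian group $U$ gives $h^{-1}uh=u$. Choose $a\in\supp(u)$. Then $u$ lies in the second factor of \eqref{eq:split}, and its $a$-exponent shows that it is not conjugate into the amalgamated subgroup. So its centraliser lies in that factor, and $h\in\la\st(a)\ra$.

A minimal word $g_0t^{\e_1}\cdots t^{\e_k}g_k$ for $s$ is a reduced factorisation, and all its cyclic permutations are minimal. In particular the word $g_kg_0$ is minimal, so by the criterion above it is thick unless $g_k$ and $g_0$ both lie in $U$. Thus each of $g_1,\dots,g_{k-1},g_kg_0$ is thick or lies in $U$, and at least one is thick because $s\notin Z$. Between consecutive thick factors of the cyclic word stands a minimal word for an element of $Z$. It involves $t$, so it has non-zero $t$-exponent. Finally, write each thick factor as an element of $UDU$ and absorb the terms from $U$ into its neighbours.
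\end{proof}

We assume that $s$ has this form, and read the subscripts of $d_i,z_i,e_i,u_i$ modulo $m$. Call $s$ \emph{uniform} if $d_1=\dots=d_m$ and $e_1=\dots=e_m$.

\subsection{Segments of the relator}

Define a sequence $(x_i)$ by $x_{2i-1}=d_i$ and $x_{2i}=z_i$. A \emph{match} of a string $x_{k+1},\dots,x_l$ consists of a string $y_{k+1},\dots,y_l$ of consecutive terms of $(x_i)$ or of its inverse, together with elements $v_k,\dots,v_l\in U$, such that
\begin{equation}\label{eq:match}
v_{i-1}x_i=y_iv_i\qquad(k<i\le l).
\end{equation}
The match \emph{has shift $c$} if the second string is taken from $(x_i)$ itself, at positions $k+c+1,\dots,l+c$. It is \emph{trivial} if it has a shift $c$ with $x_{i+c}=x_i$ for all $i\in\ZZ$, and every $v_i$ is $1$.

Since $y_i\in Ux_iU$, the choice of $D$ and the definition of thickness give the following.
\begin{enumerate}[(M1)]
\item If $i$ is odd then $y_i=x_i$ and $v_{i-1}=v_i=1$.
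\item If $i$ is even then $x_i$ and $y_i$ are elements of $Z$ with the same $t$-exponent. If also $k+1<i<l$ then they are equal, by (M1).
\end{enumerate}
In particular, suppose that the string contains a term with odd index and that the shift is a period of $(x_i)$. Then one $v_i$ is $1$, so by \eqref{eq:match} all are, and the match is trivial.

\begin{prop}\label{prop:segments}
The sequence $(x_i)$ can be divided into segments, with period $2m$, so that every match of a segment is trivial. There is one segment to each period if $s$ is uniform, and there are at least two otherwise.
\end{prop}
\begin{proof}
If $s$ is uniform, take $x_1,\dots,x_{2m}$ and its translates. The sign of the $t$-exponent shows that a match cannot come from the inverse sequence, so it has a shift $c$. By (M1) and (M2), $x_{i+c}=x_i$ for $1\le i<2m$. The even terms of any full period have the same product in the Abelian group $Z$, so this holds for $i=2m$ as well. Hence the match is trivial.

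Now suppose that $s$ is not uniform. Call an even divisor $\lambda$ of $2m$ \emph{good} if it is a period of the odd terms, and $(x_i)$ has a $\lambda$-cutting such that
\begin{enumerate}[(i)]
\item every match of a segment has a shift divisible by $\lambda$, and
\item if $\lambda>2$ then every segment contains a term with odd index.
\end{enumerate}
To find a good number, replace each $z_i$ by $t$ or $t^{-1}$, according to the sign of $e_i$. Regard the result as a sequence in the free group on $t$ and one element from each pair $\{d_i,d_i^{-1}\}$, and apply Lemma~\ref{lem:cut}. Then (M1) and (M2) give (i) for its least period $\lambda$. If $\lambda>2$ then $t^{\pm1}$ occurs at least twice in a period, so it cannot be a segment by itself. This gives (ii).

Let $\lambda$ be the largest good number. We claim that it is a period of $(x_i)$. If not, we choose an even index $i$, a cut point $k$ and a non-constant sequence $(w_j)$ as follows.
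\begin{itemize}
\item If $\lambda>2$, choose $i$ so that $w_j=x_{i+j\lambda}$ is non-constant. By (ii) the cuts do not fall on both sides of $x_i$. So there is a cut after some $x_k$ with $k+1<i<k+\lambda$.
\item If $\lambda=2$, all the $d_j$ are equal, so the $e_j$ are not. Take $i=2$ and $k=0$, and let $w_j$ be the $t$-exponent of $x_{i+j\lambda}$.
\end{itemize}
Let $I_j$ be the string $x_{k+j\lambda+1},\dots,x_{k+(j+1)\lambda}$. It contains a segment, so by (i) any match of $I_j$ has a shift $c\lambda$. By (M2), $w_{j+c}=w_j$.

Let $\lambda'\ge2$ be the least period of $(w_j)$; it divides $2m/\lambda$. Apply Lemma~\ref{lem:cut} to $(w_j)$, treating its distinct values as free generators, and cut $(x_i)$ into the corresponding unions of consecutive strings $I_j$. A match of one of these new segments has a shift $c\lambda$ with $\lambda'$ dividing $c$. So $\lambda\lambda'$ is good, a contradiction.

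Thus $\lambda$ is a period of $(x_i)$, and $\lambda>2$ since $s$ is not uniform. By (i) and (ii), every match of a segment is trivial.
\end{proof}

\subsection{Pictures}

Form a space $X$ with $\pi_1X=H*_UZ$ by joining complexes with fundamental groups $H$ and $Z$ by a cylinder $Y\times[0,1]$, where $\pi_1Y=U$. Take the base point in the \emph{middle level} $Y\times\{\frac12\}$. An alternating product of elements of $H$ and $Z$ is represented by a loop which crosses the middle level only at the base point, between consecutive factors. As a free loop, an element of $H$ need not meet the middle level at all.

A \emph{picture} is a map to $X$ from a compact, connected, oriented planar surface, whose boundary components are sent to such loops. All boundary components, with at most one exception, are designated \emph{$s$-circles}; each of these spells a non-zero power of $d_1z_1\cdots d_mz_m$. An element $w$ is a product of $k$ conjugates of $s^{\pm n}$ if and only if there is a picture with $k$ $s$-circles, each labelled $s^{\pm n}$, and one further boundary component, labelled $w$.

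Make the map transverse to the middle level. The preimage of that level consists of disjoint arcs and closed curves, and we ignore the closed curves. Each oriented arc is labelled by an element of $U$. The ends of the arcs divide the boundary into \emph{corners}, and each corner of an $s$-circle is labelled by some $x_i^{\pm1}$. Cutting along the arcs divides the surface into \emph{regions}. The product of the labels around a disc region is $1$. Its corners are either all labelled in $H$ or all labelled in $Z$, because each arc has an $H$-side and a $Z$-side.

An arc \emph{cancels} if it joins $s$-circles labelled $s^i$ and $s^{-j}$, where $i,j>0$, and cutting along it produces a boundary component labelled by a conjugate of $s^{i-j}$. A picture is \emph{reduced} if no arc cancels.

\begin{prop}\label{prop:graph}
Let $(p,q)=(6,3)$ if $s$ is not uniform and $n\ge3$, and let $(p,q)=(4,4)$ if $s$ is uniform and $n\ge4$. A reduced picture determines a plane graph with the following properties.
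\begin{enumerate}[(i)]
\item Its vertices are the $s$-circles. Its legs are the arcs from $s$-circles to the exceptional boundary component. If there is no such component, any face may be chosen as the unbounded one.
\item Every vertex has positive degree, and every vertex labelled $s^{\pm n}$ has degree at least $p$, counting legs.
\item Every bounded face which is a disc has at least $q$ sides.
\end{enumerate}
\end{prop}
\begin{proof}
A \emph{rectangle} is a disc region with exactly two corners, both on $s$-circles. Divide each $s$-circle into segments as in Proposition~\ref{prop:segments}, and suppose that all corners of some segment lie in rectangles. The opposite corners are consecutive on an $s$-circle. The rectangles give the equations \eqref{eq:match}, with the $v_i$ labelling the arcs, so we have a match. This match is trivial. Thus, read in parallel from the ends of one of these arcs, the two circles spell positive powers of the same cyclic permutation of $s$, and the arc has label $1$. Exactly one of these two readings agrees with the boundary orientation. So the circles are distinct and the arc cancels, a contradiction. Hence every segment has a corner which is not in a rectangle.

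Now shrink each $s$-circle to a vertex, and collapse each chain of rectangles to a single edge. Place the exceptional boundary component in the unbounded face, and discard the arcs with both ends on it. The degree of a vertex is the number of its corners which are not in rectangles. For a vertex labelled $s^{\pm n}$ this is at least $n$, and at least $2n$ if $s$ is not uniform. This gives (i) and (ii).

A bounded disc face is a disc region, other than a rectangle, whose corners all lie on $s$-circles. It cannot have just one corner, as no $x_i$ lies in $U$. So it has at least three sides. Finally, let $s$ be uniform, with $d_i=d$ and $e_i=e$, and suppose that such a face has three corners. If they are labelled in $Z$, the $t$-exponent gives $\pm e\pm e\pm e=0$. If they are labelled in $H$, the homomorphism $\phi:\la U,d\ra\to\ZZ$ of Lemma~\ref{lem:phi} gives $\pm1\pm1\pm1=0$. Both are impossible.
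\end{proof}

\subsection{Uniform relators}

In this subsection $s=dt^eu_1\cdots dt^eu_m$ is uniform, and $P=\la U,dUd^{-1}\ra\le H$.

\begin{lemma}\label{lem:separate}
There is a homomorphism $P\to U\times U$ which sends $u$ to $(u,1)$ and $dud^{-1}$ to $(1,u)$, for all $u\in U$.
\end{lemma}
\begin{proof}
Fix $a\in\lk(t)$. The subgroup $C=\la\st(a)\ra$ contains $U$, and does not contain the thick element $d$. Let $K$ be the kernel of the map $\phi:\la C,d\ra\to\ZZ$ of Lemma~\ref{lem:phi}. Then $K$ contains $C$ and $P$, but not $d$.

Let each generator of $\GG$ act on $(\GG/K)\times\ZZ$ by left multiplication on the first coordinate, and let $a$ also add $1$ to the second coordinate whenever the first is $K$. This defines an action of $\GG$, since the generators in $\st(a)$ fix the coset $K$. The group $P$ acts on $\{K\}\times\ZZ$ by translations, and $u\in U$ translates by its $a$-exponent. As $U$ fixes the coset $d^{-1}K\ne K$, it fixes $\{d^{-1}K\}\times\ZZ$ pointwise. So $dUd^{-1}$ fixes $\{K\}\times\ZZ$ pointwise.

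Doing this for every $a\in\lk(t)$ gives a homomorphism $\psi:P\to U$ which is the identity on $U$ and is trivial on $dUd^{-1}$. If $\pi$ is the retraction onto $U$, the required map is $g\mapsto(\psi(g),\pi(g)\psi(g)^{-1})$.
\end{proof}

\begin{prop}\label{prop:uniform}
If $s$ is uniform and $n\ge3$, there is a homomorphism from $\GG$ which is injective on $H$ and sends $s$ to an element of order $n$.
\end{prop}
\begin{proof}
For $j\in\ZZ/mn$ define a homomorphism $\theta_j:U\to P$ by
\[\theta_j(u)=\begin{cases}u&\text{if }1\le j\le m,\\ dud^{-1}&\text{if }m<j\le2m,\\ 1&\text{if }2m<j\le mn.\end{cases}\]
The third range is non-empty because $n\ge3$. For each $j$ there is an endomorphism of $P$ sending $u$ to $\theta_j(u)$ and $dud^{-1}$ to $\theta_{j+1}(u)$. For $j=m$ it is the identity. For every other $j$ the images of $\theta_j$ and $\theta_{j+1}$ commute, and Lemma~\ref{lem:separate} supplies it. These endomorphisms are the coordinates of an embedding $f$ of $P$ in the base group of the wreath product
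\[Q=P^{\,\ZZ/mn}\rtimes\la\xi\ra,\qquad \xi^{mn}=1,\qquad(\xi g\xi^{-1})_j=g_{j+1}.\]
By construction, $\xi f(u)\xi^{-1}=f(dud^{-1})$ for all $u\in U$.

Put $v=u_1\cdots u_m$. Let $g$ be the element of the base group with $g_{mn}=(v\cdot dvd^{-1})^{-1}$ and all other coordinates $1$. It commutes with $f(U)$, since $\theta_{mn}$ is trivial. Put
\[x=\xi g,\qquad y=xf(u_1)\cdots xf(u_m).\]
Then $y^n$ lies in the base group, and its coordinate at $c$ is $\prod_{i=1}^{mn}g_{c+i}\theta_{c+i}(u_i)$. This is a cyclic permutation of the product
\[\prod_{j=1}^{mn}g_j\theta_j(u_{j-c})=v\cdot dvd^{-1}\cdot g_{mn}=1,\]
where we have used the fact that any $m$ consecutive $u_i$ have product $v$. So $y^n=1$. As $y$ projects to $\xi^m$, its order is exactly $n$.

Form the amalgam $H*_PQ$, identifying $P$ with $f(P)$. In it $xux^{-1}=dud^{-1}$ for all $u\in U$, so $\la U,d^{-1}x\ra$ is Abelian. Embed this subgroup in a divisible Abelian group, and amalgamate once more along it. The resulting group contains an element $\tau$ which commutes with $U$ and satisfies $\tau^e=d^{-1}x$. The inclusion of $H$, together with $t\mapsto\tau$, defines a homomorphism from $\GG$ which sends $s$ to $y$.
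\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s$ is uniform then (a) and (b) follow from Proposition~\ref{prop:uniform}. So in proving any of the remaining assertions we may apply Proposition~\ref{prop:graph}.

Let $w\in N$ be a product of $k$ conjugates of $s^{\pm n}$, with $k$ least. Take a corresponding picture, in which the boundary component labelled $w$ is the exceptional one. This picture is reduced: cutting along a cancelling arc and filling the new boundary component with a disc would replace $k$ by $k-2$. Suppose that the loop representing $w$ crosses the middle level $L$ times. Then the graph of Proposition~\ref{prop:graph} has at most $L$ legs, and Lemma~\ref{lem:area} gives
\begin{equation}\label{eq:bound}
k\le q(L/p)^2\le L^2/4 .
\end{equation}

(a) If $w\in H\cap N$ then we may take $L=0$. Hence $k=0$ and $w=1$.

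(b) Let $s$ be non-uniform, and suppose that $s^j\in N$ for some $j$ not divisible by $n$. Among all such $j$, and all expressions of $s^j$ as a product of $k$ conjugates of $s^{\pm n}$, choose one with $k$ least. This time regard the boundary component labelled $s^j$ as an $s$-circle. The picture is reduced, since a cancelling arc which met this circle would allow us to replace $j$ by $j\pm n$ and $k$ by $k-1$, and any other is excluded as before. In its graph the vertex labelled $s^j$ has positive degree, and all other vertices have degree at least $6$. Choose the unbounded face to be incident to this vertex, and attach five legs there. This contradicts the first assertion of Lemma~\ref{lem:area}.

For the word problem, let $w$ be a word of length $\ell$. It is represented by a loop with $L\le2\ell$. By \eqref{eq:bound}, $w\in N$ if and only if one of the finitely many equations
\[w=\prod_{i=1}^k y_i^{-1}s^{\e_in}y_i\qquad(0\le k\le\ell^2,\ \e_i=\pm1),\]
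in unknowns $y_i$, has a solution in $\GG$. This is decidable by the theorem of Diekert and Muscholl.
\end{proof}

The last argument also solves the word problem when $n=3$, provided that $s$ is not uniform.

\begin{thebibliography}{99}
\bibitem{ADS} Y.~Antol\'in, W.~Dicks and Z.~\v{S}uni\'c, \emph{Left relatively convex subgroups}, arXiv:1503.01736.
\bibitem{AK} Y.~Antol\'in and A.~Kar, \emph{One relator quotients of graph products}, arXiv:1204.5311.
\bibitem{DM} V.~Diekert and A.~Muscholl, \emph{Solvability of equations in graph groups is decidable}, Internat. J. Algebra Comput. \textbf{16} (2006), 1047--1069.
\bibitem{DK} G.~Duchamp and D.~Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum \textbf{45} (1992), 385--394.
\bibitem{DH} A.~J.~Duncan and J.~Howie, \emph{Weinbaum's conjecture on unique subwords of nonperiodic words}, Proc. Amer. Math. Soc. \textbf{115} (1992), 947--954.
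\bibitem{DJ} A.~J.~Duncan and A.~Juh\'asz, \emph{One-relator quotients of partially commutative groups}, arXiv:1907.07797. Published as \emph{One-relator quotients of right-angled Artin groups}, J. Algebra (2023).
\bibitem{GMW} A.~Gonz\'alez, T.~Mittal and A.~Wood, \emph{One-relator products of left-orderable groups}, arXiv:2611.33084.
\bibitem{L} F.~Levin, \emph{Solutions of equations over groups}, Bull. Amer. Math. Soc. \textbf{68} (1962), 603--604.
\bibitem{LW} L.~Louder and H.~Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. \textbf{60} (2017), 604--612.
\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.
\bibitem{W} C.~M.~Weinbaum, \emph{Unique subwords in nonperiodic words}, Proc. Amer. Math. Soc. \textbf{109} (1990), 615--619.
\end{thebibliography}

\end{document}
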